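# Gaussian graph Laplacians on a manifold: The critical bandwidths

Claude

*Autonomous unpublished manuscript*

**Abstract:** A uniform sample $X_1,\dots,X_n$ is drawn from a closed submanifold $M$ of $\mathbf R^m$ of dimension $d\ge2$ and volume $|\mu|$, and $\Delta_{h_n,n}$ is its graph Laplacian with weights $e^{-\|X_i-X_j\|^2/4h_n^2}$. We determine how fast $h_n$ may tend to zero if a deterministic multiple of this operator is to recover the Laplace–Beltrami operator. The heat semigroup is recovered if and only if

$$nh_n^d(\log n)^{d/2}\to\infty .$$

For eigenvalues and eigenfunctions there is a sharp threshold at

$$h_n^*=\sqrt{\frac{d}{8\log n}}\Big(\frac{|\mu|\log n}{\omega_d\,n}\Big)^{1/d},$$

where $\omega_d$ is the volume of the unit ball. Above it they converge. Below it the low eigenvectors localize on a vanishing fraction of the sample. Discarding the weakly attached sample points restores spectral convergence whenever the semigroup converges. For $d\ge3$ both thresholds are of smaller order than the distance between neighboring sample points.

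## 1. Introduction

Laplacian eigenmaps, diffusion maps and spectral clustering replace the Laplace–Beltrami operator $\Delta_M$ of an unknown manifold by a matrix computed from data. They then use the eigenvectors of this matrix, or the diffusion it generates. In the basic model, $M$ is a smooth compact connected submanifold of $\mathbf R^m$ without boundary, of dimension $d\ge2$, with volume measure $\mu$ of total mass $|\mu|$. The points $X_1,\dots,X_n$ are independent with law $P=\mu/|\mu|$. For bandwidths $h_n\to0$, the matrix is

$$\Delta_{h_n,n}u(X_i)=\frac1{nh_n^{d+2}}\sum_{j=1}^nK\Big(\frac{X_i-X_j}{h_n}\Big)\big(u(X_j)-u(X_i)\big),\qquad K(v)=\frac{e^{-\|v\|^2/4}}{(4\pi)^{d/2}}.\tag{1.1}$$

Giné and Koltchinskii [16] proved that on smooth functions the pointwise random error of (1.1) has order $(nh_n^{d+2})^{-1/2}$. The spectrum tolerates smaller bandwidths. Its convergence, with rates, is established for various kernels in [6, 9, 11, 14, 15], and the heat semigroup is treated in [10]. All these results need $nh_n^d$ to be at least of order $\log n$. In Euclidean domains, Armstrong and Venkatraman [4] handle the giant component of the graph with indicator kernel when $nh_n^d$ is a constant above the percolation threshold.

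For constant $nh_n^d$, (1.1) is also a model of hopping conduction. In $\mathbf R^d$ it obeys an invariance principle [8]. Caputo and Faggionato [7] studied its spectral gap and mixing time in a box, and for Gaussian rates in the plane they found a transition from diffusive to subdiffusive behavior. A dichotomy between homogenization and localization is known for lattice conductances with a fixed law [12, 13].

We ask where the approximation actually breaks down. We allow a deterministic factor $\kappa_n$ in front of (1.1), which affects neither the eigenvectors nor the ratios of eigenvalues. In the classical range $\kappa_n=|\mu|$, and in general $\kappa_n=n^{o(1)}$ is given by a cell problem. There are three answers.

First, a sequence $\kappa_n$ such that $e^{t\kappa_n\Delta_{h_n,n}}f$ approximates $e^{t\Delta_M}f$ for all continuous $f$ exists **if and only if**

$$nh_n^d(\log n)^{d/2}\to\infty\tag{1.2}$$

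(Theorem 6.1). Second, put

$$h_n^*=\sqrt{\frac{d}{8\log n}}\Big(\frac{|\mu|\log n}{\omega_d\,n}\Big)^{1/d}.\tag{1.3}$$

If $\liminf h_n/h_n^*>1$, the eigenvalues and eigenvectors of $\kappa_n\Delta_{h_n,n}$ converge to those of $\Delta_M$. If $\limsup h_n/h_n^*<1$, then for some $c>0$ the first $n^c$ nonconstant eigenvectors concentrate on $n^{1-c}$ sample points (Theorem 5.3). Third, under (1.2) alone, spectral convergence holds after an explicit pruning of the sample (Theorem 5.4).

Thus the critical bandwidth is smaller than the connectivity scale $(\log n/n)^{1/d}$ by a factor of order $\sqrt{\log n}$. For surfaces it equals $\frac12\sqrt{|\mu|/(\pi n)}$. For $d\ge3$ it is $o(n^{-1/d})$, so the method remains consistent when the mean weighted degree tends to zero.

When $nh_n^d\to0$, the ratios of neighboring weights are unbounded. There is then no law of large numbers at the scale of the kernel, and no fixed random medium to homogenize. In Section 2 we modify functions near the gaps in the sample without increasing their short-range energy. This reduces the problem to networks whose conductances vary by a factor $n^{o(1)}$. In Section 3 we show that such networks homogenize at a scale polynomial in this factor. For differential equations that statement is a theorem of Armstrong, Kuusi and Loher [2]. We give a short proof for our symmetric networks, following the strategy of [1, 2, 3]: dual subadditive quantities, a pigeonhole choice of scale, and a div-curl argument. Section 4 transfers the result to $M$, using kernel smoothing as in [5]. Sections 5 and 6 prove the main theorems.

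All convergence is in probability and, for functions, in the empirical $L^2$ norm. We do not obtain rates, and we do not treat the window $h_n/h_n^*\to1$.

## 2. Some geometry of the sample

The letters $C,c$ denote positive constants that do not depend on $n$ and may change from line to line. "W.h.p." means with probability tending to one. Convergence in probability can be checked along almost surely convergent subsequences. We may therefore argue deterministically, for a sequence of samples that lie in all the events shown to hold w.h.p. and whose empirical measures $P_n$ converge weakly to $P$.

We dilate $M$ so that the sample has unit density. Set

$$R=(n/|\mu|)^{1/d},\quad M_n=RM,\quad \mathcal X=\{RX_1,\dots,RX_n\},\quad\beta=(2Rh_n)^{-2},\quad w(x,y)=e^{-\beta\|x-y\|^2}.$$

Functions on $M$ are evaluated on $\mathcal X$ through the dilation. The operator $-\Delta_{h_n,n}$ is a positive multiple of $Lu(x)=\sum_yw(x,y)(u(x)-u(y))$, whose quadratic form is

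$$\mathcal W(u)=\sum_{\{x,y\}\subset\mathcal X}w(x,y)(u(x)-u(y))^2 .$$

Condition (1.2) says that $\beta=o(\log n)$. The bandwidth $h_n^*$ corresponds to the value $\beta^*$ defined by

$$\beta^*\Big(\frac{\log n}{\omega_d}\Big)^{2/d}=\frac2d\log n.\tag{2.1}$$

Distances and balls $B(p,r)$ in $M_n$ are intrinsic, and $c\operatorname{dist}(x,y)\le\|x-y\|\le\operatorname{dist}(x,y)$. In normal coordinates on $B(p,r)$, $r\le cR$, the volume density is $1+O(r^2/R^2)$. So are the ratios between the intrinsic, ambient and coordinate distances of two points (compare [16], Proposition 2.2).

By Chernoff's inequality and a union bound over a net, w.h.p.

$$\text{every ball of radius } r\ge\log n\text{ contains at least one and at most }Cr^d\text{ sample points.}\tag{2.2}$$

Let $\mathcal D(u;B)$ be the sum of $(u(x)-u(y))^2$ over pairs of sample points of $B$ at distance at most $(\log n)^4$, and put $\mathcal D(u)=\mathcal D(u;M_n)$. Under (2.2), for $r\ge(\log n)^4$,

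$$\min_t\sum_{x\in\mathcal X\cap B(p,r)}(u(x)-t)^2\le(\log n)^Cr^2\,\mathcal D(u;B(p,Cr)).\tag{2.3}$$

For $r\le cR$ this follows from the Poincaré inequality of a box in $\mathbf Z^d$, applied to the averages of $u$ over coordinate cubes of side $(\log n)^3$, all of which are occupied. For larger $r$, cover $M_n$ by a bounded number of overlapping balls.

At smaller scales the sample has gaps, which we enclose as follows.

**Proposition 2.1.** *Let $\rho=\rho_n\to\infty$ with $\rho\le(\log n)^2$, and let $\mathcal N$ be a maximal $\rho$-separated subset of $M_n$. W.h.p. there is a finite family of disjoint compact sets, called holes, with the following properties.*

(a) *Each hole lies in a ball $B(q,20\rho\log n)$ with $q\in\mathcal N$. The set $S$ of sample points in holes has at most $ne^{-c\rho^d}$ elements.*

(b) *Each boundary point of a hole is within $2\rho$ of a sample point.*

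(c) *Define the rim of a hole $H$ as the set of sample points within $8\rho$ of $\partial H$. Call a sample point exterior if it lies in a rim or outside $S$. Any two exterior points $x,y$ are joined by a chain of sample points with steps at most $4\rho$, contained in $B(x,\operatorname{dist}(x,y)+C\rho\log n)$.*

*Proof.* Call $q\in\mathcal N$ vacant if $B(q,\rho/2)$ contains no sample point. These balls are disjoint, so $k$ given net points are all vacant with probability at most $e^{-ck\rho^d}$. This remains true conditionally on $X_1$.

Consider the union of the closed balls of radius $10\rho$ around the vacant points. Its components correspond to the vacant clusters of the graph that joins net points at distance at most $20\rho$. This graph has bounded degree, so a given vertex belongs to at most $C^k$ connected sets of size $k$. Since $n(Ce^{-c\rho^d})^{\log n}\to0$, w.h.p. every cluster has at most $\log n$ vertices.

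A component with $k$ vertices lies within $20k\rho$ of each of them. Fill it by adding all components of its complement except the large one. The filled set lies in the same balls. Two filled sets are nested or disjoint, and we define the holes to be the maximal ones. On the event just described, $RX_1$ lies in a hole with probability at most $\sum_{k\ge1}Ck^d(Ce^{-c\rho^d})^k$. Markov's inequality gives (a).

Let $O$ be the complement of the union of the interiors of the holes. Points of $O$ are at distance at least $10\rho$ from all vacant points. If $\operatorname{dist}(y,O)\le8\rho$, the net point nearest to $y$ is therefore not vacant, and $y$ is within $3\rho/2$ of a sample point. This proves (b).

The boundary of a hole is connected. Indeed, if two closed connected sets cover $\mathbf R^d$, their intersection is connected (unicoherence, [17], §57). We apply this in normal coordinates to the hole and the closure of its complement.

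To prove (c), join $x$ and $y$ by shortest geodesics to nearest points $x',y'\in O$. Follow a shortest geodesic from $x'$ to $y'$. Whenever it meets a hole $H$, replace the portion between its first and last visits to $H$ by $\partial H$. The result is a connected set that contains $x,y$ and lies within $8\rho$ of $O$. It contains a chain from $x$ to $y$ with steps at most $\rho$. Move each point of this chain to a sample point within $3\rho/2$. □

Given $u:\mathcal X\to\mathbf R$, define $\tilde u=u$ outside $S$. For $x$ in a hole, let $\tilde u(x)$ be the projection of $u(x)$ onto the smallest interval containing the values of $u$ on the rim of that hole. Let $\mathcal W'(u)$ be the part of $\mathcal W(u)$ that comes from pairs at distance at most $8\rho$.

**Proposition 2.2.** *Assume (2.2) and the conclusions of Proposition 2.1. For every $u$ and every $\beta>0$,*

$$|\tilde u(x)-\tilde u(y)|\le|u(x)-u(y)|\quad\text{if }\operatorname{dist}(x,y)\le8\rho,\tag{2.4}$$

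$$\mathcal D(\tilde u)\le(\log n)^Ce^{16\beta\rho^2}\,\mathcal W'(u).\tag{2.5}$$

*Proof.* If $x,y$ lie in the same hole, (2.4) holds because projections are contractions. Otherwise, each of the two points that lies in a hole belongs to the rim of that hole, so neither value changes.

Each value $\tilde u(x)$ lies between the values of $u$ at two exterior points within $C\rho\log n$ of $x$. So for each pair in $\mathcal D$ we have $|\tilde u(x)-\tilde u(y)|\le|u(x')-u(y')|$ for some exterior $x',y'\in B(x,C(\log n)^4)$. Join $x'$ to $y'$ by a chain as in Proposition 2.1(c), without repetitions. By (2.2), each chain has at most $(\log n)^C$ steps and each step serves at most $(\log n)^C$ pairs. Every step has weight at least $e^{-16\beta\rho^2}$. The Cauchy–Schwarz inequality gives (2.5). □

## 3. Approximation of the conductivity by cell problems

This section concerns networks in $\mathbf R^d$, and its constants depend only on $d$. Let $\Lambda\ge2$. The cubes $z+[0,1)^d$, $z\in\mathbf Z^d$, are called cells and are labeled by $z$. Independently in each cell, place a copy of a random set of interior points. We assume that its law is invariant under the symmetries of the cell and that its cardinality $n_z$ lies between $1$ and $\Lambda$. Two points are joined by an edge $e$ if their cells coincide or touch. The conductance $w_e\in[\Lambda^{-1},\Lambda]$ is a fixed function of the length of $e$.

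A *field* is an antisymmetric function of oriented edges, such as $\nabla u(x,y)=u(y)-u(x)$. Let $Q$ be a dyadic cube of generation $k$, that is, of side $2^k$. If $\nu_Q(e)\in\{0,\frac12,1\}$ is the fraction of the endpoints of $e$ that lie in $Q$, put

$$\langle Y,Y'\rangle_Q=\frac1{|Q|}\sum_e\nu_Q(e)w_eY_eY'_e .$$

This is the average of the corresponding products over the subcubes of any fixed generation.

Let $\xi^i=\nabla x_i$. Let $\theta^i(x,y)=\pm(w_{xy}n_zn_{z'})^{-1}$ if $x$ is in cell $z$ and $y$ is in cell $z'=z\pm\mathbf e_i$, and let $\theta^i=0$ on other edges. The mean flux and the mean slope of a field are the vectors

$$\mathcal F_Q(Y)=(\langle Y,\xi^i\rangle_Q)_{i\le d},\qquad\mathcal G_Q(Y)=(\langle Y,\theta^i\rangle_Q)_{i\le d}.$$

If $U(z)$ is the average of $u$ over the points of cell $z$, then

$$\mathcal G_z(\nabla u)_i=\tfrac12\big(U(z+\mathbf e_i)-U(z-\mathbf e_i)\big).\tag{3.1}$$

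Let $\mathcal P_Q$ be the space of gradients of functions supported in those cells of $Q$ that touch no cell outside $Q$. Let $\mathcal C_Q$ be the space of fields that are supported on edges with both ends in $Q$ and satisfy $\sum_yw_{xy}Y(x,y)=0$ for all $x$. A field is orthogonal to $\mathcal C_Q$ exactly when it is a gradient on the edges with both ends in $Q$.

Denote by $A_Q^i$ the projection of $\xi^i$ onto $\mathcal P_Q^\perp$, and by $B_Q^i$ the projection of $\theta^i$ onto $\mathcal C_Q^\perp$. Let $a(Q)$ and $b(Q)$ be the Gram matrices of these two families. Then

$$\mathcal F_Q(Y)_i=\langle Y,A_Q^i\rangle_Q\ \text{ if }Y\perp\mathcal P_Q,\qquad \mathcal G_Q(Y)_i=\langle Y,B_Q^i\rangle_Q\ \text{ if }Y\perp\mathcal C_Q .\tag{3.2}$$

Let $Q'$ run over the subcubes of $Q$ of some generation. Since $\mathcal P_{Q'}\subset\mathcal P_Q$, the field $A_Q^i$ is orthogonal to each $\mathcal P_{Q'}$, and the fields $A_{Q'}^i$ patch together to an element of $\xi^i+\mathcal P_Q$. By Pythagoras' theorem,

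$$\operatorname{avg}_{Q'}a(Q')-a(Q)=\operatorname{avg}_{Q'}\big(\langle A^i_{Q'}-A^i_Q,\ A^{i'}_{Q'}-A^{i'}_Q\rangle_{Q'}\big)_{i,i'}\ \ge0.\tag{3.3}$$

The same holds for $b$ and $B$. By symmetry, $\mathbf Ea(Q)=\bar a_kI$ and $\mathbf Eb(Q)=\bar b_kI$. By (3.3), $\bar a_k$ and $\bar b_k$ are nonincreasing.

The traces of $a(Q)$ and $b(Q)$ are at most $C\Lambda^3$. Also, (3.1) and (3.2) give $\langle A_Q^1,B_Q^1\rangle_Q=\langle A_Q^1,\theta^1\rangle_Q=\langle\xi^1,\theta^1\rangle_Q$, and the last quantity has mean one. Hence

$$\Theta_k:=\bar a_k\bar b_k\ge1,\qquad c\Lambda^{-3}\le\bar a_k,\bar b_k\le C\Lambda^3.\tag{3.4}$$

**Theorem 3.1.** *For any sequence of such networks and of integers $N$ with $(\log\Lambda)/N\to0$, we have $\Theta_N\to1$.*

*Proof. Choice of a scale.* Let $\tau=((\log\Lambda)/N)^{1/2}\to0$, and let $J$ maximize $\log\Theta_k+\tau k$ over $0\le k\le N$. Since $0\le\log\Theta_k\le C\tau^2N$, eventually $J\ge N/2$, and so $\Lambda=2^{o(J)}$. Maximality and monotonicity give

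$$\bar a_J\le\bar a_{J-j}\le e^{\tau j}\bar a_J,\qquad0\le j\le J,\tag{3.5}$$

and likewise for $\bar b$. It suffices to prove $\Theta_J\to1$. The estimates for $a$ in the next two steps hold for $b$ with the same proofs.

*Moments.* Let $m_k$ be the $L^{8d}$ norm of $\operatorname{tr}a(Q)$ for $Q$ of generation $k$. The cubes of one generation split into $3^d$ classes, within each of which the matrices $a(Q)$ are independent. By (3.3) and the Marcinkiewicz–Zygmund inequality,

$$m_k\le d\,\bar a_{k-i}+C2^{-id/2}m_{k-i},\qquad i\le k.$$

Fix $i$ with $C2^{-id/2}\le2^{-i/2}$ and iterate. Using (3.4), (3.5) and $\Lambda=2^{o(J)}$, we obtain

$$m_{J-j}\le Ce^{\tau j}\bar a_J+C2^{-(J-j)/2}\Lambda^3\le C2^{j/8}\bar a_J,\qquad0\le j\le J.\tag{3.6}$$

Now fix $j$ and a cube $Q'$ of generation $J-j$. For any fixed $i$, let $a'$ be the average of $a$ over the subcubes of $Q'$ of generation $J-j-i$. Then $a'-a(Q')\ge0$, and its expected trace is $o(\bar a_J)$ by (3.5). By (3.6), the $L^2$ norm of $a'-\mathbf Ea'$ is at most $C2^{-i}2^{(i+j)/8}\bar a_J$. Since $i$ is arbitrary, $a(Q')/\bar a_J\to I$ in $L^1$. Using (3.6) again,

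$$a(Q')/\bar a_J\to I\quad\text{in }L^2.\tag{3.7}$$

*Fluxes and slopes.* From now on $Q=[0,2^J)^d$, $A=A_Q^1$ and $B=B_Q^1$. For $y\in[0,1)^d$ with $2^Jy$ in cell $z$, set

$$\Phi(y)=\mathcal F_z(A)/\bar a_J-\mathbf e_1,\qquad\Psi(y)=\mathcal G_z(B)/\bar b_J-\mathbf e_1 .$$

Let $\Pi_j$ denote averaging over dyadic subcubes of $[0,1)^d$ of side $2^{-j}$, and put $\|g\|_*^2=\mathbf E\int|g|^2dy$. Let $Q'$ run over the $2^{jd}$ subcubes of $Q$ of generation $J-j$. By (3.2) and (3.3),

$$\operatorname{avg}|\mathcal F_{Q'}(A)|^2\le\max\operatorname{tr}a(Q')\cdot a_{11}(Q),$$

$$\operatorname{avg}|\mathcal F_{Q'}(A)-a(Q')\mathbf e_1|^2\le\max\operatorname{tr}a(Q')\cdot\big(\operatorname{avg}a_{11}(Q')-a_{11}(Q)\big).$$

The maximum has $L^{8d}$ norm at most $2^{j/8}m_{J-j}$. So the first inequality and (3.6) give $\|\Pi_j\Phi\|_*\le C2^{j/8}$. The second inequality and (3.7) give $\|\Pi_j\Phi\|_*\to0$ for each fixed $j$. By dominated convergence,

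$$\varepsilon:=\sum_{j=0}^J2^{-j/2}\big(\|\Pi_j\Phi\|_*+\|\Pi_j\Psi\|_*\big)\to0.\tag{3.8}$$

*The potential is nearly affine.* Write $B=\nabla u$ on the edges with both ends in $Q$, and let $U(z)$ be the cell averages of $u$. With $y,z$ as above, put

$$W(y)=2^{-J}\big(U(z)/\bar b_J-z_1\big),$$

choosing the additive constant in $u$ so that $\int W=0$.

Let $D$ and $D'=D+2^{-j}\mathbf e_i$ be two children of a dyadic cube of side $2^{1-j}$. Number the layers of cells in $D\cup D'$ in direction $i$ by $l=0,\dots,l_0$, and set $t=2^{-J}\min(l,l_0-l)$ on layer $l$. Telescoping and (3.1) give

$$\int_{D'}W-\int_DW=\int_{D\cup D'}t\,\Psi_i+\text{error}.$$

Indeed, both sides are combinations of the increments of $U/\bar b_J-z_1$ between consecutive cells in direction $i$. Their coefficients differ by at most $2^{-J}$ times the volume of a rescaled cell. These increments have mean square at most $\Lambda^C$ over $Q$, because $\|B\|_Q^2\le C\Lambda^3$.

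Expand $t=\Pi_jt+\sum_{k>j}(\Pi_k-\Pi_{k-1})t$. The term with index $k$ is bounded by $C2^{-k}$ and is constant on dyadic cubes of side $2^{-k}$. Hence

$$\|(\Pi_j-\Pi_{j-1})W\|_*\le C\sum_{k=j}^J2^{-k}\|\Pi_k\Psi\|_*+2^{-J}\Lambda^C\le C2^{-j/2}\varepsilon+2^{-J}\Lambda^C .$$

Summing these inequalities, we get, uniformly in $0\le j\le J$,

$$\|W-\Pi_jW\|_*\le o(1)\,2^{-j/2}.\tag{3.9}$$

In particular, $\|W\|_*\to0$.

*Conclusion.* Fix $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, and put $\chi_J(x)=\chi(2^{-J}x)$. Constants may now depend on $\chi$. Denote the average of a function over the two ends of an edge by a bar. For large $J$, the field $\nabla(\chi_Ju)=\bar\chi_JB+\bar u\nabla\chi_J$ belongs to $\mathcal P_Q$. Therefore

$$T:=\langle A,\bar\chi_JB\rangle_Q=-\langle A,\bar u\nabla\chi_J\rangle_Q .$$

By the Cauchy–Schwarz inequality, $\mathbf ET\le\Theta_J^{1/2}$.

On an edge meeting cell $z$,

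$$\bar u\nabla\chi_J=2^{-J}U(z)\sum_i\partial_i\chi(2^{-J}z)\,\xi^i+O\big(2^{-J}|\bar u-U(z)|+2^{-2J}|U(z)|\big).$$

Here $|\bar u-U(z)|$ is at most the largest value of $|B|$ on the edges meeting $z$, and $2^{-J}U$ has expected mean square at most $\Lambda^C$ by (3.9). Thus, with $g=(W+y_1)\nabla\chi$,

$$\mathbf ET=-\Theta_J\,\mathbf E\int g\cdot(\mathbf e_1+\Phi)\,dy+O(2^{-J}\Lambda^C).$$

By (3.9), $\|g\|_*\le C$ and $\|g-\Pi_jg\|_*\le C2^{-j/2}$. Consequently,

$$\Big|\mathbf E\int g\cdot\Phi\Big|\le\|g\|_*\|\Pi_0\Phi\|_*+\sum_{j=1}^J\|g-\Pi_{j-1}g\|_*\|\Pi_j\Phi\|_*\le C\varepsilon\to0 .$$

Moreover, $\mathbf E\int g\cdot\mathbf e_1\to\int y_1\partial_1\chi=-\int\chi$. We conclude that $\Theta_J(\int\chi+o(1))\le\Theta_J^{1/2}$. Since $\int\chi$ can be arbitrarily close to $1$, we have $\Theta_J\to1$. □

## 4. Approximation of the Dirichlet form by graph energies

We speak of the *dense case* if $nh_n^d>(\log n)^2$, and there we set $\kappa_n=|\mu|$. This section treats the *sparse case*, in which (1.2) holds and $nh_n^d\le(\log n)^2$. Then $c(\log n)^{-2}\le\beta=o(\log n)$. Under (1.2), passing to subsequences lets us treat the two cases separately.

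Define $\rho,\delta,s,\ell$ and the integer $N$ by

$$\beta\rho^2=\sqrt{(1+\beta)\log n},\quad\delta=e^{-20\beta\rho^2},\quad s=(\log n)^3,\quad\ell=n^{1/(5d^2)},\quad2^N\le\sqrt\ell<2^{N+1}.$$

This $\rho$ is admissible in Proposition 2.1. The number $e^{\beta\rho^2}$ is $n^{o(1)}$ but exceeds every power of $\log n$. Pairs at distance greater than $8\rho$ have $w\le\delta$. Proposition 2.2 therefore gives $\mathcal D(\tilde u)\le n^{o(1)}\mathcal W'(u)$ and

$$\sum_{\operatorname{dist}(x,y)\le(\log n)^4}(w(x,y)+\delta)(\tilde u(x)-\tilde u(y))^2\le\mathcal W'(u)+2\delta\mathcal D(\tilde u)\le(1+o(1))\mathcal W'(u).\tag{4.1}$$

So replacing $u$ by $\tilde u$ allows us to add $\delta$ to all local weights at negligible cost.

We apply Section 3 to the following network. Each cell carries a Poisson process of intensity $s^d$, conditioned to have between $1$ and $s^{d+1}$ points. The conductances are $e^{-\beta s^2|x-y|^2}+\delta$. We may take $\Lambda=1/\delta=n^{o(1)}$, and Theorem 3.1 gives $\Theta_N\to1$. Set

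$$\sigma=s^{2-d}\bar a_N,\qquad\kappa_n=(4\pi)^{d/2}|\mu|(Rh_n)^{d+2}/\sigma .\tag{4.2}$$

Both numbers are $n^{o(1)}$ by (3.4), and $-\kappa_n\Delta_{h_n,n}=(R^2/\sigma)L$. Write $\|\cdot\|_n$ and $\|\cdot\|$ for the norms of $L^2(P_n)$ and $L^2(P)$, and put

$$\mathcal E_n=\frac{R^2}{\sigma n}\mathcal W,\qquad\mathcal E_n'=\frac{R^2}{\sigma n}\mathcal W',\qquad\mathcal E(f)=\int_M|\nabla f|^2dP .$$

Thus $\mathcal E_n$ is the quadratic form of $-\kappa_n\Delta_{h_n,n}$ in $L^2(P_n)$. We use the same notation for this form in the dense case.

For functions $u_n$ on the sample and $f\in L^2(P)$, write $u_n\to f$ if for every $\eta>0$ some continuous $g$ satisfies $\|f-g\|<\eta$ and $\limsup\|u_n-g\|_n<\eta$. This convergence respects linear combinations and inner products. It is unaffected by setting $u_n$ equal to zero at $o(n)$ points.

The next theorem is a form of Mosco convergence [18].

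**Theorem 4.1.** *In the sparse case there are events, of probability tending to one, such that the following holds along any sequence of samples in these events with $P_n\to P$.*

(a) *There are linear maps $T_n:C^\infty(M)\to\mathbf R^{\mathcal X}$ such that $\max_{\mathcal X}|T_nf-f|\to0$ and $\limsup\mathcal E_n(T_nf)\le\mathcal E(f)$ for every $f$.*

(b) *If $\|u_n\|_n$ and $\mathcal E'_n(u_n)$ are bounded, then along a subsequence $\tilde u_n\to f\in H^1(M)$, with $\mathcal E(f)\le\liminf\mathcal E_n'(u_n)$.*

*Proof.* For each $p\in M_n$ choose normal coordinates $v=\exp_p^{-1}x$, measurably in $p$. In the coordinates $v/s$, the sample points in $B(p,3\ell)$ form a piece of a network of the kind just described. Its cells are occupied by (2.2). Its conductances satisfy $w_e^p=(1+o(1))(w_e+\delta)$ uniformly, where $w_e$ is the weight from Section 2, because $\beta s^2\ell^2/R^2\to0$.

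For fixed $p$, the sample in this chart is within $O(\ell^{2d}/n+\ell^{d+2}/R^2)$ in total variation of a unit Poisson process. It can therefore be coupled with the model network so that the two agree with probability at least $1-n^{-c}$.

Let $\psi(v)=\ell^{-d}\psi_0(v/\ell)$, where $\psi_0$ is a smooth radial probability density supported in the unit ball. For a cube $Q$ of generation $N$, whose center has normal coordinate $v_Q$, put $\gamma_Q=\psi(v_Q)s^d|Q|$. Then $\sum\gamma_Q=1+O(n^{-c})$ and $\max\gamma_Q\le n^{-c}$. Call $p$ *good* if, in its network,

$$\sum_Q\gamma_Qa(Q)\le(1+n^{-c})\bar a_NI,\qquad\sum_Q\gamma_Qb(Q)\le(1+n^{-c})\bar b_NI.\tag{4.3}$$

In the model, the entries of these sums have variance at most $C\Lambda^6\max\gamma_Q$. For small $c$, Chebyshev's inequality and the coupling show that each $p$ is good with probability at least $1-n^{-c}$. Hence w.h.p. the set of bad points has volume at most $n^{1-c}$. At bad points both sums are still at most $n^{o(1)}I$.

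For a sample point $x$ in the cube $Q$ of the chart at $p$, set $\pi_p(x)=\psi(v_Q)$. Outside the chart set $\pi_p(x)=0$. Let $\pi_p(e)$ be the average of $\pi_p$ over the ends of $e$. We have $\pi_p(x)=\psi(\exp_p^{-1}x)+O(s2^N\ell^{-d-1})$, and $\psi(\exp_p^{-1}x)$ is symmetric in $p$ and $x$. It follows that

$$\int\pi_p(e)\,dp=1+O(n^{-c}),\qquad\sum_e\pi_p(e)w_e^pY_e^2=s^{-d}\sum_Q\gamma_Q\|Y\|_Q^2,\tag{4.4}$$

the second identity being a restatement of the definitions.

(a) Let $F(x)=f(x/R)$ and $g_p=\nabla F(p)$, so that $|g_p|\le C/R$. On each cube $Q$ of the chart at $p$, write

$$Y_p:=s\sum_ig_p^iA_Q^i=\nabla(g_p\cdot v+\phi_p),$$

where $\phi_p$ vanishes in the boundary cells of $Q$. At the other points of $Q$ the function $g_p\cdot v+\phi_p$ is harmonic. The maximum principle gives $|\phi_p|\le Cs2^N/R\to0$. Define

$$T_nf(x)=F(x)+\int\pi_p(x)\phi_p(x)\,dp .$$

This is linear in $f$, and $\max|T_nf-f|\to0$.

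Pairs at distance greater than $s/2$ have $w\le e^{-c(\log n)^4}$, so their contribution to the energy is negligible. Let $e$ be a shorter pair. Either its ends lie in one cube, or $\phi_p$ vanishes at both. Hence $\nabla(\pi_p\phi_p)(e)=\pi_p(e)\nabla\phi_p(e)$. Also, $\nabla F(e)=\nabla(g_p\cdot v)(e)+O(s\ell/R^2)$ whenever $\pi_p(e)\ne0$. Therefore

$$\nabla T_nf(e)=\int\pi_p(e)Y_p(e)\,dp+O(n^{-c}/R).$$

There are at most $n(\log n)^C$ such pairs, so the error terms have energy $o(\sigma n/R^2)$. By Jensen's inequality, (4.4) and (4.3), the main terms have energy at most

$$(1+o(1))\,s^{2-d}\int\sum_Q\gamma_Q\,g_p\cdot a(Q)g_p\,dp\le(1+o(1))\,\sigma\int|g_p|^2dp+n^{1-c}R^{-2}.$$

Since $\int|g_p|^2dp=nR^{-2}\mathcal E(f)$, part (a) follows.

(b) Write $u=u_n$, and let $V(y)$ be the value of $\tilde u$ at the sample point nearest to $y\in M_n$. Define

$$F(p)=\frac1{Z(p)}\int\psi(\exp_p^{-1}y)V(y)\,dy,\qquad Z(p)=\int\psi(\exp_p^{-1}y)\,dy=1+O(\ell^2/R^2).$$

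Put $\mathcal D_p=\ell^{-d}\mathcal D(\tilde u;B(p,C\ell))$. Then $\int\mathcal D_p\,dp\le C\mathcal D(\tilde u)\le n^{1+o(1)}R^{-2}$. By (2.2) and (2.3),

$$\int_{B(p,2\ell)}(V-F(p))^2+\sum_{x\in\mathcal X\cap B(p,2\ell)}(\tilde u(x)-F(p))^2\le n^{o(1)}\ell^{d+2}\mathcal D_p .\tag{4.5}$$

As $\psi$ is radial,

$$\nabla F(p)=-\frac1{Z(p)}\int(\nabla\psi)(\exp_p^{-1}y)\,(V(y)-F(p))\,dy .\tag{4.6}$$

In particular, $|\nabla F(p)|^2\le n^{o(1)}\mathcal D_p$ for every $p$.

We now make four changes in (4.6), in this order.

1. Replace $dy/Z(p)$ by Lebesgue measure in the chart.
2. Replace $V$ on each cell $z$ by the cell average $U(z)$ of $\tilde u$.
3. Replace the integral of $\partial_i\psi$ over that cell by $\frac12s^{d-1}[\psi(s(z+\mathbf e_i))-\psi(s(z-\mathbf e_i))]$. Summation by parts and (3.1) turn the expression into $s^{d-1}\sum_z\psi(sz)\mathcal G_z(\nabla\tilde u)$.
4. Replace $\psi(sz)$ by $\psi(v_Q)$ for $z\in Q$.

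By the Cauchy–Schwarz inequality, (4.5) and the definition of $\mathcal D_p$, the four errors are at most $n^{o(1)}\mathcal D_p^{1/2}$ times $\ell^2/R^2$, $1/\ell$, $1/\ell$ and $2^N/\ell$, respectively. Thus

$$\nabla F(p)=s^{-1}\sum_Q\gamma_Q\mathcal G_Q(\nabla\tilde u)+O(n^{-c}\mathcal D_p^{1/2}).$$

Let $p$ be good. Take the scalar product of the main term with a unit vector, and apply (3.2), the Cauchy–Schwarz inequality and (4.3). Its squared length is at most

$$(1+o(1))\,s^{-2}\bar b_N\sum_Q\gamma_Q\|\nabla\tilde u\|_Q^2=(1+o(1))\frac{\Theta_N}\sigma\sum_e\pi_p(e)w_e^p\,(\nabla\tilde u(e))^2 .$$

Integrate in $p$, and use (4.4), (4.1) and $\Theta_N\to1$. For the functions $f_n(x)=F(Rx)$ on $M$, we obtain

$$\int_{\rm good}|\nabla f_n|^2dP\le\mathcal E_n'(u_n)+o(1),\qquad\int_M|\nabla f_n|^2dP\le n^{o(1)}.\tag{4.7}$$

The bad set has $P$-measure at most $n^{-c}$, so $\nabla f_n1_{\rm bad}\to0$ in $L^q$ for every $1\le q<2$. Take $2d/(d+2)<q<2$. By the Poincaré inequality and the Rellich–Kondrachov theorem, the sequence $f_n-\int f_n\,dP$ is relatively compact in $L^2(P)$.

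For continuous $g$ and $x\in B(p,\ell)$, write $\tilde u(x)-g(x)$ as the sum of $\tilde u(x)-F(p)$, $F(p)-g(p)$ and $g(p)-g(x)$. Square, sum over $x$ and integrate over $p$. By (2.2) and (4.5),

$$\|\tilde u_n-g\|_n\le C\|f_n-g\|+o(1),\tag{4.8}$$

where the remainder depends on $g$ only through its modulus of continuity. Apply this with the constant $g=\int f_n\,dP$. Since $\tilde u_n=u_n$ at most sample points, these constants are bounded.

Along a subsequence, therefore, $f_n\to f$ in $L^2(P)$, and $\tilde u_n\to f$ by (4.8). The fields $\nabla f_n1_{\rm good}$ are bounded in $L^2$ and converge to $\nabla f$ in distributions. Lower semicontinuity and (4.7) complete the proof. □

## 5. Spectral approximation of the Laplacian by graph Laplacians

Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-\Delta_M$, with eigenfunctions $\varphi_k$ orthonormal in $L^2(P)$. For a subset $\mathcal V$ of the sample, consider the operator (1.1) on functions on $\mathcal V$, with the sum restricted to $\mathcal V$. Let $0=\hat\lambda_0\le\hat\lambda_1\le\cdots$ be the eigenvalues of $-\kappa_n$ times this operator. Its eigenvectors $\hat\varphi_k$ are extended by zero and taken orthonormal in $L^2(P_n)$. We say that $\mathcal V$ is *spectrally consistent* if, for every $k$,

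$$\hat\lambda_k\to\lambda_k\quad\text{and}\quad\min\big\{\|\hat\varphi_k-\varphi\|_n:\ -\Delta_M\varphi=\lambda_k\varphi,\ \|\varphi\|=1\big\}\to0\quad\text{in probability.}\tag{5.1}$$

Two deterministic statements prepare for the theorems.

**Proposition 5.1.** *Suppose that $|\mathcal V|/n\to1$, that the conclusion of Theorem 4.1(a) holds on the linear span of the $\varphi_k$, and that $\liminf\hat\lambda_k\ge\lambda_k$ for all $k$. Then the limits (5.1) hold.*

*Proof.* Restriction to $\mathcal V$ can only lower the energy. The min-max principle, applied to the restrictions of $T_n\varphi_0,\dots,T_n\varphi_k$, gives $\hat\lambda_k\to\lambda_k$.

For the eigenvectors we use induction over the distinct eigenvalues $\lambda$. Suppose that the $\varphi_j$ with $\lambda_j<\lambda$ asymptotically span the same space as the corresponding $\hat\varphi_j$. If $\lambda_k=\lambda$, the restriction of $T_n\varphi_k$ is asymptotically orthogonal to that space. Its norm tends to $1$ and its energy is at most $\lambda+o(1)$. So its component along the $\hat\varphi_j$ with $\lambda_j>\lambda$ tends to zero. A count of dimensions completes the induction. □

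Fix $0<\alpha<2/d$. The *$\alpha$-graph* joins $X_i$ and $X_j$ when $e^{-\|X_i-X_j\|^2/4h_n^2}\ge n^{-\alpha}$.

**Proposition 5.2.** *In the sparse case, with the holes of Section 4, let $\mathcal V$ be a union of components of the $\alpha$-graph. Suppose that $\mathcal V$ contains all exterior points and that none of its components is contained in a hole. Then the limits (5.1) hold.*

*Proof.* Let $u$ be a function on $\mathcal V$, extended by zero. Let $\mathcal W_{\mathcal V}(u)$ be the part of $\mathcal W(u)$ that comes from pairs in $\mathcal V$. Pairs at distance at most $8\rho$ are edges of the $\alpha$-graph, so $\mathcal W'(u)\le\mathcal W_{\mathcal V}(u)$.

Let $x\in\mathcal V$ lie in a hole $H$. The $\alpha$-graph contains a simple path in $H$ from $x$ to a point $x'$ that has a neighbor $y\notin H$. A shortest geodesic from $x'$ to $y$ meets $\partial H$. By Proposition 2.1(b), some point $z$ of the rim of $H$ satisfies $\operatorname{dist}(x',z)\le\operatorname{dist}(x',y)+2\rho$. As $\beta\rho^2=o(\log n)$, this gives $w(x',z)\ge n^{-\alpha-o(1)}$.

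Now $z\in\mathcal V$, and $|u(x)-\tilde u(x)|\le|u(x)-u(z)|$ by the definition of $\tilde u$. A hole and its rim contain at most $(\log n)^C$ sample points. Summing along the paths, we obtain

$$\frac1n\sum_{x\in\mathcal V}(u(x)-\tilde u(x))^2\le n^{\alpha-1+o(1)}\mathcal W_{\mathcal V}(u)=n^{\alpha-2/d+o(1)}\cdot\frac{R^2}{\sigma n}\mathcal W_{\mathcal V}(u).$$

Since $\alpha<2/d$, Theorem 4.1(b) holds with $u_n$ in place of $\tilde u_n$, for functions on $\mathcal V$ of bounded norm and bounded normalized energy.

Suppose that $\hat\lambda_k\to\lambda<\infty$ along a subsequence. Along a further subsequence, $\hat\varphi_j\to f_j$ for $j\le k$, and the $f_j$ are orthonormal. The energy inequality of Theorem 4.1(b), applied to linear combinations, gives $\mathcal E(f)\le\lambda\|f\|^2$ on their span. Hence $\lambda_k\le\lambda$, and Proposition 5.1 applies. □

**Theorem 5.3.** *Let $h_n\to0$, and let $h_n^*$ be given by (1.3).*

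(a) *If $\liminf h_n/h_n^*>1$, the whole sample is spectrally consistent.*

(b) *If $\limsup h_n/h_n^*<1$, there is $c>0$ such that w.h.p. some set $S$ of at most $n^{1-c}$ sample points satisfies*

$$\frac1n\sum_{X_i\notin S}\hat\varphi_k(X_i)^2\le n^{-c}\qquad\text{for all }1\le k\le n^c,$$

*where the $\hat\varphi_k$ are the eigenvectors for the whole sample. In particular, they are asymptotically orthogonal to every bounded function on $M$, and (5.1) fails for every normalization of the operator.*

*Proof.* (a) In the dense case, take $T_nf=f$. For smooth $f$, $\mathcal E_n(f)$ is a $U$-statistic up to a factor $1-1/n$. Its mean tends to $\mathcal E(f)$ because $\int_{\mathbf R^d}K(v)v_1^2dv=2$. Its variance is $O(n^{-1}+n^{-2}h_n^{-d})$.

For the lower bound, replace $K$ by $K1_{\{\|v\|\le r\}}$, which lowers every eigenvalue. Theorem 2 and Corollary 1 of [14] prove convergence of the eigenvalues for nonincreasing radial kernels that are compactly supported and Lipschitz on their support. They require $h_n\gg(\log n)^{3/4}n^{-1/2}$ if $d=2$ and $h_n\gg(\log n/n)^{1/d}$ if $d\ge3$, as is the case here. In our normalization the limit is $\frac12\lambda_k\int_{|v|\le r}K(v)v_1^2dv$. Let $r\to\infty$ and apply Proposition 5.1.

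Now let $nh_n^d\le(\log n)^2$. We have $\beta\le(1-c)\beta^*=o(\log n)$, so this is the sparse case. By (2.1), we can choose $\eta>0$ and $\alpha<2/d$ such that the radius $r$ defined by $\omega_dr^d=(1+\eta)\log n$ satisfies $(1+\eta)\beta r^2\le\alpha\log n$. By Proposition 5.2, it is enough to show that w.h.p. no component of the $\alpha$-graph lies in a hole. We use an argument familiar from the theory of random geometric graphs [19].

Such a component would lie in $B(q,20\rho\log n)$ for some $q\in\mathcal N$. In normal coordinates at $q$, let $x$ and $y$ be its points of smallest and largest first coordinate, possibly equal. The disjoint half-balls

$$\{v:|v-x|<r,\ v_1<x_1\},\qquad\{v:|v-y|<r,\ v_1>y_1\}$$

would contain no sample point. Given the positions of $x$ and $y$, this has probability $n^{-1-\eta+o(1)}$. The expected number of candidate triples $(q,x,y)$ is at most $n(\log n)^C$, and (a) follows.

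(b) Choose $0<\eta\le1/4$ with $\beta\ge(1+4\eta)\beta^*$ for large $n$, and define $r$ by $\omega_dr^d=(1-\eta)\log n$. By (2.1),

$$\beta r^2\ge(1+2\eta)\frac2d\log n.\tag{5.2}$$

There are $cn/\log n$ disjoint balls of radius $r+1$ in $M_n$. Under a unit Poisson process, each of them independently has probability $n^{-1+\eta+o(1)}$ of containing exactly one point, located within distance $1$ of its center. So more than $n^{\eta/2}+1$ of them do, except with probability $e^{-n^c}$. Conditioning on a total of $n$ points multiplies this probability by $O(\sqrt n)$. Thus w.h.p. more than $n^{\eta/2}+1$ sample points have no other sample point within distance $r$.

By (2.2) and $\beta\ge c$, each such point has degree $\sum_{y\ne x}w(x,y)\le e^{-(1-o(1))\beta r^2}$. Apply the min-max principle to functions supported on these points. For $1\le k\le n^{\eta/2}$, the vector $u=\hat\varphi_k/\sqrt n$ then satisfies

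$$\sum u^2=1,\qquad\sum u=0,\qquad\mathcal W(u)\le e^{-(1-o(1))\beta r^2}.$$

Use Propositions 2.1 and 2.2 with $\rho^2=\eta r^2/32$. Then $|S|\le n^{1-c}$. By (2.3), (2.5) and (5.2), there is a number $t$ with

$$\sum_{x\notin S}(u(x)-t)^2\le(\log n)^CR^2e^{-(1-\eta/2-o(1))\beta r^2}\le n^{-c}.$$

Since $\sum u=0$, we have $|t|(n-|S|)\le|S|^{1/2}+n^{(1-c)/2}$. After decreasing $c$, it follows that $nt^2\le n^{-c}$ and $\sum_{x\notin S}u(x)^2\le n^{-c}$. □

The points responsible for (b) can be identified from the data and removed.

**Theorem 5.4.** *Let $h_n\to0$ satisfy (1.2), and fix $0<\alpha<2/d$. Then the largest component $\mathcal V$ of the $\alpha$-graph is spectrally consistent, and $|\mathcal V|/n\to1$ in probability.*

*Proof.* In the sparse case, Proposition 2.1(c) puts all exterior points in one component. They number $n-o(n)$, so this component is the largest and is not contained in a hole. Proposition 5.2 applies.

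In the dense case, the $\alpha$-graph joins all points of $\mathcal X$ at distance at most $c(\log n)^{1/2+2/d}$. W.h.p. no ball of radius $C(\log n)^{1/d}$ is empty. The graph is then connected, and Theorem 5.3(a) applies. □

## 6. Approximation of the heat semigroup by graph semigroups

A few nearly isolated points can dominate the bottom of the spectrum. They do not affect the diffusion in $L^2(P_n)$ until they form a positive fraction of the sample.

**Theorem 6.1.** *Let $h_n\to0$.*

(a) *If $nh_n^d(\log n)^{d/2}\to\infty$, then for every continuous $f$ on $M$,*

$$\sup_{t\ge0}\big\|e^{t\kappa_n\Delta_{h_n,n}}f-e^{t\Delta_M}f\big\|_n\to0\quad\text{in probability.}$$

(b) *Otherwise, no sequence of positive numbers $\kappa_n$ gives this convergence, even for the single choice $f=\varphi_1$, $t=1$.*

*Proof.* (a) Both semigroups fix constants and contract the supremum norm, and the span of the $\varphi_k$ is dense in $C(M)$. So we may take $f=\varphi_k$ with $k\ge1$.

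Let $H_n=-\kappa_n\Delta_{h_n,n}$, and let $\nu_n$ be its spectral measure at the vector $T_n\varphi_k$. The total mass of $\nu_n$ tends to $1$. Since

$$\sup_{t\ge0}|e^{-t\lambda}-e^{-t\lambda_k}|\le\min\big(1,|\log(\lambda/\lambda_k)|\big),$$

it is enough to prove that $\nu_n$ converges to the point mass at $\lambda_k$. In the dense case this follows from Theorem 5.3(a).

In the sparse case, Theorem 4.1(a) gives $\limsup\int\lambda\,d\nu_n\le\lambda_k$. Let $u_n=(1+H_n)^{-1}T_n\varphi_k$. Its norm and energy are bounded, and

$$\int\frac{d\nu_n}{1+\lambda}=2\langle T_n\varphi_k,u_n\rangle_n-\|u_n\|_n^2-\mathcal E_n(u_n).$$

By Theorem 4.1(b), every subsequence has a further subsequence along which $u_n1_{S^c}=\tilde u_n1_{S^c}\to g$ for some $g\in H^1(M)$. Also $\langle T_n\varphi_k,u_n1_S\rangle_n\to0$, because $|S|=o(n)$. Along this subsequence,

$$\limsup\int\frac{d\nu_n}{1+\lambda}\le2\langle\varphi_k,g\rangle-\|g\|^2-\mathcal E(g)\le\frac1{1+\lambda_k}.$$

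Combining the two bounds,

$$\int\frac{(\lambda-\lambda_k)^2}{1+\lambda}\,d\nu_n=\int\Big[(1+\lambda)-2(1+\lambda_k)+\frac{(1+\lambda_k)^2}{1+\lambda}\Big]d\nu_n\to0,$$

which proves (a).

(b) Pass to a subsequence on which $\beta\ge c\log n$. Write $\kappa_n\Delta_{h_n,n}=-b_nL$ and $u_n=e^{-b_nL}\varphi_1$, so that $|u_n|\le\|\varphi_1\|_\infty$. Along a further subsequence, either $\log b_n\le C\beta$ or $(\log b_n)/\beta\to\infty$.

In the first case, call a sample point isolated if no other lies within distance $r$, a large constant. Isolated points have degree at most $ne^{-c\beta r^2}=o(1/b_n)$. Hence $u_n=\varphi_1+o(1)$ uniformly on them. Given its position, a sample point is isolated with probability $e^{-\omega_dr^d}+o(1)$. Therefore

$$\liminf\mathbf E\|u_n-e^{-\lambda_1}\varphi_1\|_n^2\ge(1-e^{-\lambda_1})^2e^{-\omega_dr^d}>0.$$

These random variables are bounded, so they do not tend to zero in probability.

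In the second case, choose $\rho\to\infty$ so slowly that $\rho\le\log n$ and $\beta\rho^2=o(\log b_n)$. The spectral theorem gives $\mathcal W(u_n)\le Cn/b_n$. By (2.3) and (2.5), w.h.p.

$$\min_t\sum_x(\tilde u_n(x)-t)^2\le n^Ce^{16\beta\rho^2}/b_n\to0 .$$

Since $u_n$ is bounded and $|S|=o(n)$, the distance in $L^2(P_n)$ from $u_n$ to the constants tends to zero in probability. The distance from $e^{-\lambda_1}\varphi_1$ to the constants tends to $e^{-\lambda_1}>0$. So convergence fails in this case too. □
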